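# Minimizing movements for generalized perimeters: uniqueness and sharp error estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chambolle, Morini and Ponsiglione proved that the minimizing movements scheme for a regularized Minkowski-type perimeter converges, along a subsequence, to a viscosity solution. We prove that it converges uniformly with the optimal rate $h^{1/(d+1)}$, through singularities. The same holds without regularization, and for every anisotropy and mobility. For an arbitrary translation-invariant submodular perimeter, with no assumption on its curvature, we prove existence, uniqueness and an error estimate. For classical and crystalline mean curvature flow we obtain the rate $\sqrt{h\log(1/h)}$. Finally, the Minkowski flow at scale $\rho$ stays within $O(\rho)$ of the local flow for all time, and this order is optimal.

## 1. Introduction

### Setting

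Let $d\ge2$ and let $\|\cdot\|$ be any norm on $\mathbb R^d$. Distances, diameters and the closed balls $B_r$ refer to this norm. Lebesgue measure is written $|\cdot|$.

Following [CMP15], a *generalized perimeter* is a map $J$ from measurable sets to $[0,\infty]$ with these properties:

- It is invariant under translations and under changes on null sets.
- It is lower semicontinuous in $L^1_{\rm loc}$.
- It vanishes on $\emptyset$ and $\mathbb R^d$, and is finite on Euclidean balls and their complements.
- It is submodular: $J(E\cup F)+J(E\cap F)\le J(E)+J(F)$.

Define
$$\omega(t)=\inf\Big\{\operatorname{diam}A+t\,\frac{\max\{J(A),J(A^c)\}}{|A|}:\ A\text{ bounded},\ |A|>0\Big\}.$$
This function is concave and nondecreasing, and $\omega(0+)=0$.

Let $K=-K$ be any convex body, with support function $\phi$. Our main examples are
$$P_K(E)=\int_{\partial^*E}\phi(n_E)\,d\mathcal H^{d-1},\qquad M_\nu(E)=\int_I\int_{\mathbb R^d}\operatorname*{ess\,osc}_{x+sK}\chi_E\,dx\,d\nu(s).$$
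Here $\nu$ is a positive measure on $I=[\rho_1,\rho_2]\subset(0,\infty)$, of total mass $|\nu|\in(0,\infty)$. A mass $1/(2\rho)$ at the point $\rho$ gives the unregularized Minkowski perimeter $\mathcal E_\rho$. The energy $\mathcal E^f$ of [CMP12] is the case where $K$ is the Euclidean ball and $d\nu=-f'(s)\,ds$.

Let $\hat E$ be the closed support of the measure $\chi_E\,dx$, and set
$$b_E=\operatorname{dist}(\cdot,\widehat{E^c})-\operatorname{dist}(\cdot,\hat E).$$
Let $\mathcal B$ be the class of measurable sets that are bounded or have bounded complement, up to null sets. Given $h>0$, a *step* from $E\in\mathcal B$ is any minimizer of the functional of [ATW, LS],
$$F\mapsto J(F)+\frac1h\int_{F\triangle E}|b_E|\,dx .$$
If $E$ or $E^c$ is null, the step is $E$ itself. A *discrete flow* is a sequence $(E_n)$ of successive steps. Formally it approximates the law $V=-\psi(n)\kappa$, where $\kappa$ is the first variation of $J$ and the mobility $\psi$ is the dual norm of $\|\cdot\|$.

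Throughout, $u_0$ is continuous and constant outside a compact set, and
$$\mu(r)=\max_{\|x-y\|\le r}|u_0(x)-u_0(y)|.$$
Evolving all superlevel sets of $u_0$ for $\lfloor t/h\rfloor$ steps gives the function $u_h(x,t)$ of [CMP12]; see Section 2.

### Previous results

The main theorem of [CMP12] states that, for $\mathcal E^f$, a subsequence of $u_h$ converges to a viscosity solution of the level set equation.

Uniqueness, and hence full convergence, was proved in [CMP15] for perimeters with a suitably continuous curvature. This class includes $\mathcal E^f$. That paper asks which continuity assumption, if any, is the weakest one giving uniqueness.

Several perimeters outside this class have since been treated individually:

- Crystalline perimeters were treated in [CMP17, CMNP, GP].
- Cagnetti, Morini and Reggiani [CMR] proved well-posedness for the isotropic $\mathcal E_\rho$.
- Anastasi, Cagnetti and Morini [ACM] extended this to all $K$, under a compatibility condition on the mobility. They also proved, by compactness and up to fattening, convergence to the flow of $P_K$ as $\rho\to0$. The corresponding limit for the regularized energy is in [CDNP].

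These results give no rate in $h$ or $\rho$. I know of no earlier error estimate for this scheme that holds through singularities, even for the Euclidean perimeter.

### New results

Sub- and supersolutions are defined in Section 3, without reference to the scheme or to a pointwise curvature. Write $\|\cdot\|_T$ for the supremum norm on $\mathbb R^d\times[0,T]$.

**Theorem 1.** *Let $J$ be any generalized perimeter. If a subsolution lies below a supersolution at time $0$, it does so at all times. For each $u_0$ there is exactly one solution $u$, and for $T\ge h$,*
$$\|u_h-u\|_T\le\mu\big(12\,\omega(\sqrt{hT})\big).$$

Thus, in the variational setting, no continuity assumption on the curvature is needed. Whenever the scheme is known to converge to a viscosity or distributional solution, that solution must be $u$. In particular, all our estimates apply to the viscosity solution of [CMP12].

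**Theorem 2.** *Let $0<h\le\min\{1,T\}$. With $C$ depending only on $d$, $K$, $\|\cdot\|$ and $\nu$:*

*(a) For $J=M_\nu$, and in particular for $\mathcal E^f$ and $\mathcal E_\rho$,*
$$\|u_h-u\|_T\le\mu\big(C(1+T)\,h^{1/(d+1)}\big).$$

*(b) For $J=P_K$,*
$$\|u_h-u\|_T\le\mu\big(C\sqrt{h\log(2+T/h)}\big).$$

**Theorem 3.** *Let $u^\rho$ and $u^{\rm loc}$ be the solutions for $\mathcal E_\rho$ and $P_K$, with the same datum and the same mobility. Then*
$$\sup_{\mathbb R^d\times[0,\infty)}|u^\rho-u^{\rm loc}|\le\max\{|u_0(x)-u_0(y)|:\ x-y\in(d+1)\rho K\}.$$

Section 8 shows that, for Lipschitz data, the orders $h^{1/(d+1)}$ and $\rho$ are optimal, and that Theorem 2(b) is optimal up to the logarithm. We do not treat forcing terms or unbounded interfaces.

The proofs apply a doubling of the time variable, an idea from Crandall–Liggett [CL] and Kobayashi [Ko], to the distance between two evolving sets. The notion of solution is inspired by Bénilan's integral solutions and De Giorgi's barriers. The sharp rates use the fact that curvature decreases under dilation of a set. We prove a variational form of this by adapting McCann's displacement interpolation [Mc].

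## 2. The scheme

The functional $J^c(E):=J(E^c)$ is a generalized perimeter with the same $\omega$. Complements of discrete flows for $J$ are discrete flows for $J^c$.

We have $\hat E\cup\widehat{E^c}=\mathbb R^d$, so $b_E$ is $1$-Lipschitz when it is finite. By Fubini's theorem, for $r>0$,
$$\operatorname{dist}(\hat E,\hat F)\ge r\iff |(E+z)\cap F|=0\ \text{ for all }\|z\|<r. \tag{2.1}$$

**Lemma 2.1.** *Let $\mathcal F\not\equiv\infty$ be a submodular functional on a class of sets closed under countable unions and intersections. If $\mathcal F$ is bounded below and lower semicontinuous along monotone sequences, it attains its infimum.*

*Proof.* Choose $F_n$ with $\mathcal F(F_n)\le\inf\mathcal F+2^{-n}$. Submodularity gives $\mathcal F(F_n\cup\dots\cup F_m)\le\inf\mathcal F+2^{1-n}$. Hence $\bigcap_n\bigcup_{m\ge n}F_m$ is a minimizer. ∎

For bounded $E$, the lemma applies to $J(F)-\frac1h\int_Fb_E$. Together with complementation, this shows that steps exist. If $F$ is a step from $E$, then $J(F)<\infty$, and for bounded $W$,
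$$\begin{aligned}J(F)&\le J(F\cup W)-\tfrac1h\textstyle\int_Wb_E&&\text{if }W\subset F^c,\\ J(F)&\le J(F\setminus W)+\tfrac1h\textstyle\int_Wb_E&&\text{if }W\subset F.\end{aligned} \tag{2.2}$$

**Definition 2.2.** Let $G\in\mathcal B$, let $N\subset\hat G$ be closed with $\hat G\setminus N$ bounded, and let $\lambda\in\mathbb R$. The triple $(G,N,\lambda)$ is a *barrier* if
$$J(F\cup G)\le J(F)+\lambda|G\setminus F|\quad\text{for every measurable }F\supset N. \tag{2.3}$$

This expresses that $G$ has curvature at most $\lambda$ away from $N$. The inclusion $F\supset N$ need only hold almost everywhere. Barriers may be translated, and $\lambda$ may be increased. By submodularity, (2.3) follows from
$$J(G)<\infty,\qquad J(G)\le J(G\setminus W)+\lambda|W|\quad\text{for all }W\subset G\setminus N. \tag{2.4}$$

**Lemma 2.3.** *Let $(G,N,\lambda)$ be a barrier and $F$ a step from $E$. Let $r>0$ and $r'=r-h\lambda>0$. If $\operatorname{dist}(\hat G,\widehat{E^c})\ge r$ and $\operatorname{dist}(N,\widehat{F^c})\ge r'$, then $\operatorname{dist}(\hat G,\widehat{F^c})\ge r'$.*

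*Proof.* We may assume that $b_E$ is finite. Let $\|z\|<r'$. Then $N+z\subset F$ a.e., and $b_E>h\lambda$ on $\hat G+z$. For $W=(G+z)\setminus F$, (2.2) and (2.3) give $\frac1h\int_Wb_E\le\lambda|W|$. Thus $|W|=0$, and (2.1) applies. ∎

Let $A$ be bounded and let $\lambda|A|>J(A)$. Minimize $J(G)-\lambda|G|$ over $G\subset A$. The minimum is negative, so $|G|>0$. By (2.4), after a translation,
$$(G,\emptyset,\lambda)\text{ is a barrier with }0\in\hat G\subset B_{\operatorname{diam}A}. \tag{2.5}$$

Apply Lemma 2.3 to the translates of these barriers, for both $J$ and $J^c$. One application shows that a step from a bounded set is bounded, and likewise for complements. Hence discrete flows exist. Repeated application gives, for $m\le n$,
$$\begin{aligned}\operatorname{dist}(x,\widehat{E_n^c})&\ge\operatorname{dist}(x,\widehat{E_m^c})-\omega((n-m)h),\\ \operatorname{dist}(x,\hat E_n)&\ge\operatorname{dist}(x,\hat E_m)-\omega((n-m)h).\end{aligned} \tag{2.6}$$

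The next lemma and the construction following it are as in [CMP12].

**Lemma 2.4.** *If $F,F'$ are steps from $E,E'$, then $\operatorname{dist}(\hat F,\widehat{F'^c})\ge\delta:=\operatorname{dist}(\hat E,\widehat{E'^c})$.*

*Proof.* We may assume $0<\delta<\infty$. Then $b_E+\delta\le b_{E'}$, and $E$ or $E'^c$ is bounded. For $\|z\|<\delta$, the set $W=(F+z)\setminus F'$ is therefore bounded. Adding (2.2) for $F+z$ and for $F'$, and using submodularity, gives
$$\int_W\big(b_E(\cdot-z)-b_{E'}\big)\ge0 .$$
The integrand is negative, so $|W|=0$. Apply (2.1). ∎

A discrete flow has *level $s$* if $\{u_0>s\}\subset E_0\subset\{u_0\ge s\}$. Put
$$U_n(x)=\sup\{s:\ x\in\hat E_n\text{ for some flow of level }s\},\qquad u_h(\cdot,t)=U_{\lfloor t/h\rfloor}.$$
Consider flows of levels $s,s'$ and points $x\in\hat E_n$, $y\in\widehat{E_n'^c}$. Lemma 2.4 gives $s-s'\le\mu(\|x-y\|)$. It follows that $U_n$ has modulus of continuity $\mu$, and that every flow of level $s$ satisfies
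$$U_n\ge s\text{ on }\hat E_n,\qquad U_n\le s\text{ on }\widehat{E_n^c}. \tag{2.7}$$

Property (2.7), for one flow at each of a dense set of levels, determines $U_n$. So the choice of minimizers is irrelevant, and $-u_h$ is the scheme for $J^c$ and $-u_0$. For a superlevel set of a continuous function, $b_E$ is the ordinary signed distance (positive inside), except possibly at the countably many local extremal values. Hence $u_h$ is the usual level set scheme.

Finally, (2.6) gives
$$\min_{x+B_a}U_m\le U_n(x)\le\max_{x+B_a}U_m,\qquad a=\omega((n-m)h). \tag{2.8}$$

## 3. Solutions and the proof of Theorem 1

We consider continuous functions $v$ on $\mathbb R^d\times[0,\infty)$ that, for each $T$, are constant outside a compact subset of $\mathbb R^d\times[0,T]$.

**Definition 3.1.** Let $\Theta:\mathbb R\to\mathbb R$. Such a function $v$ is a *$\Theta$-supersolution* if the following holds. For every barrier $(G,N,\lambda)$, all $0\le t_0<t_1$, and every affine function $r$ of slope $-\Theta(\lambda)$ that is positive on $[t_0,t_1]$,
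$$\min_{\hat G+B_{r(t_1)}}v(\cdot,t_1)\ \ge\ \min\Big\{\min_{\hat G+B_{r(t_0)}}v(\cdot,t_0),\ \min_{t_0\le t\le t_1}\ \min_{N+B_{r(t)}}v(\cdot,t)\Big\}. \tag{3.1}$$
Here $\min\emptyset=\infty$. A *supersolution* is the case $\Theta(\lambda)=\lambda$. We call $v$ a *subsolution* if $-v$ is a supersolution for $J^c$, and a *solution* if it is both.

Fix a level $s$ and put $Z(t)=\{v(\cdot,t)\le s\}$. For closed $A$ and $r\ge0$, we have $\operatorname{dist}(A,Z(t))>r$ exactly when $\min_{A+B_r}v(\cdot,t)>s$. Hence $\operatorname{dist}(A,Z(t))$ is lower semicontinuous in $t$. Moreover, (3.1) says that
$$\left.\begin{aligned}&\operatorname{dist}(\hat G,Z(t_0))>r(t_0)\\&\operatorname{dist}(N,Z(t))>r(t)\text{ on }[t_0,t_1]\end{aligned}\right\}\ \Longrightarrow\ \operatorname{dist}(\hat G,Z(t_1))>r(t_1). \tag{3.2}$$

### Existence

By (2.8) and the Arzelà–Ascoli theorem, a subsequence of $u_h$ converges uniformly on each strip $\mathbb R^d\times[0,T]$. The limit $u$ belongs to the class above, and $u(\cdot,0)=u_0$.

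To check (3.1), take $s$ smaller than its right side for $v=u$. Take a flow of level $s$, and let $n_i=\lfloor t_i/h\rfloor$. For small $h$ in the subsequence,
$$U_{n_0}>s\text{ on }\hat G+B_{r(n_0h)},\qquad U_n>s\text{ on }N+B_{r(nh)}\quad(n_0\le n\le n_1).$$
By (2.7) and induction with Lemma 2.3, $\operatorname{dist}(\hat G,\widehat{E_{n_1}^c})\ge r(n_1h)$. Thus $U_{n_1}\ge s$ on $\hat G+B_{r(n_1h)}$. Letting $h\to0$ proves (3.1). The same argument for $J^c$ shows that $u$ is a solution.

### The touching lemma

For a discrete flow $(E_n)$, set
$$\delta_n(t)=\operatorname{dist}(\hat E_n,Z(t)).$$

**Lemma 3.2.** *Let $v$ be a $\Theta$-supersolution, $n\ge1$ and $t>0$. Let $\beta_n,\beta_{n-1}$ be differentiable functions that are positive at $t$. Suppose that $\delta_{n-1}(t)>\beta_{n-1}(t)$, that $\delta_n(t')>\beta_n(t')$ for all $t'<t$ close to $t$, and that*
$$\beta_n'(t)+\Theta(\ell)<0,\qquad\text{where }\ \ell=\frac{\beta_n(t)-\beta_{n-1}(t)}h. \tag{3.3}$$
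*Then $\delta_n(t)>\beta_n(t)$.*

*Proof.* We may assume that $\hat E_n$ and $Z(t)$ are nonempty. Then $b=b_{E_{n-1}}$ is finite. Put $N=\hat E_n\cap\{b\ge h\ell\}$. Either $E_n$ is bounded or $b\to+\infty$ at infinity, so $\hat E_n\setminus N$ is bounded. By (2.2) and (2.4), $(E_n,N,\ell)$ is a barrier.

On $Z(t)$ we have $b\le-\delta_{n-1}(t)$. Since $b$ is $1$-Lipschitz,
$$\operatorname{dist}(N,Z(t))\ge h\ell+\delta_{n-1}(t)>\beta_n(t).$$
Let $r(t')=\beta_n(t)+\Theta(\ell)(t-t')$ and take $t_0<t$ close to $t$. By lower semicontinuity, $\operatorname{dist}(N,Z(t'))>r(t')>0$ on $[t_0,t]$. By (3.3), $r(t_0)<\beta_n(t_0)<\delta_n(t_0)$. Now (3.2) gives the claim. ∎

### The error estimate and uniqueness

Let $v$ be any supersolution with $v(\cdot,0)\ge u_0$. Using (3.2) with the barriers (2.5), together with (2.6), we get for $t'\le t$ and $n'\le n$
$$\delta_n(t)\ge\delta_n(t')-\omega(t-t'),\qquad\delta_n(t)\ge\delta_{n'}(t)-\omega((n-n')h). \tag{3.4}$$
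Let $\tau=\sqrt{hT}\ge h$ and fix $w>\omega(\tau)$. Concavity gives $\omega(a)\le w\max\{1,a/\tau\}$. Write $\sigma=t-nh$ and put
$$\beta_n(t)=11w-\frac w{\tau^2}(\sigma^2+2ht).$$

We claim that if $\delta_0(0)>12w$, then $\delta_n(t)>\beta_n(t)$ for all $n\ge0$ and $t\in[0,T]$. Otherwise, take the least $n$ for which this fails, and then the least $t$. Such a $t$ exists by lower semicontinuity. There are three cases.

*Case 1: $n=0$ or $t=0$.* By (3.4), $\delta_n(t)>12w-w(1+\sigma^2/\tau^2)\ge\beta_n(t)$.

*Case 2: $|\sigma|\ge2\tau$.* Compare with the earlier pair $(n,nh)$ if $\sigma>0$, and with $(\lceil t/h\rceil,t)$ if $\sigma<0$. By (3.4),
$$\delta_n(t)>\beta_n(t)+w\,\frac{\sigma^2-h^2}{\tau^2}-w\,\frac{|\sigma|}\tau\ge\beta_n(t).$$

*Case 3: $n\ge1$, $t>0$ and $|\sigma|<2\tau$.* Here $\beta_n(t)$ and $\beta_{n-1}(t)$ are positive, and
$$\beta_n'+\frac{\beta_n-\beta_{n-1}}h=-\frac{wh}{\tau^2}<0.$$
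So Lemma 3.2 gives $\delta_n(t)>\beta_n(t)$.

Each case is a contradiction, which proves the claim. Since $\beta_{\lfloor t/h\rfloor}(t)>0$, we obtain, with $\Delta=12w$,
$$\operatorname{dist}(\hat E_0,Z(0))>\Delta\ \Longrightarrow\ \hat E_{\lfloor t/h\rfloor}\cap Z(t)=\emptyset\quad(0\le t\le T). \tag{3.5}$$

Every flow of level $s'>s+\mu(\Delta)$ satisfies the hypothesis of (3.5). As $s$ is arbitrary, (3.5) therefore implies
$$u_h\le v+\mu(\Delta)\quad\text{on }\mathbb R^d\times[0,T]. \tag{3.6}$$
Let $w\downarrow\omega(\tau)$. By complementation, every subsolution $v'$ with $v'(\cdot,0)\le u_0$ likewise satisfies $v'\le u_h+\mu(12\omega(\tau))$.

These two inequalities give the error estimate. Letting $h\to0$ gives $v'\le v$. This is the comparison principle, and it implies uniqueness. Theorem 1 is proved. ∎

## 4. Three lemmas on dilation

For closed $A$, write $A^{+r}=A+rK$. Let $\operatorname{dist}_K$ be the distance of the norm with unit ball $K$. Positive level sets of distance functions are null, so
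$$\operatorname{dist}_K(A,A')\ge r>0\ \Longrightarrow\ |A^{+r}\cap A'|=0. \tag{4.1}$$
Put
$$H_s(F)=\{x:|(x+sK)\cap F|>0\}=\{\operatorname{dist}_K(\cdot,\hat F)<s\}.$$
The oscillation of $\chi_F$ on $x+sK$ equals $\chi_{H_s(F)}(x)+\chi_{H_s(F^c)}(x)-1$. Hence, if $F\subset F'$ and $F'\setminus F$ is bounded,
$$M_\nu(F')=M_\nu(F)+\int_I\big(|H_s(F')\setminus H_s(F)|-|H_s(F^c)\setminus H_s(F'^c)|\big)\,d\nu. \tag{4.2}$$

**Lemma 4.1.** *If $(G,N,\lambda)$ is a barrier for a generalized perimeter, then so is $(\hat G^{+r},N^{+r},\lambda)$ for every $r>0$.*

*Proof.* Let $(z_i)$ be dense in $rK$, and put $G'=\bigcup_i(G+z_i)$. The function $z\mapsto|(G+z)\setminus G'|$ is lower semicontinuous, so it vanishes on $rK$. By (2.1) and (4.1), $G'=\hat G^{+r}$ a.e.

Given $F\supset N^{+r}$, add the sets $G+z_i$ to $F$ one at a time, applying (2.3) each time. The volume terms add up, and lower semicontinuity of $J$ gives the claim. ∎

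The next lemma is an inequality of Kneser type.

**Lemma 4.2.** *For closed $A$, measurable $F$ and $r,s>0$,*
$$|A^{+(r+s)}\setminus H_s(F)|\le(1+s/r)^d\,|A^{+r}\setminus F|.$$

*Proof.* First let $A=\{0\}$, and write $|F\cap rK|=\alpha^d|rK|$. If $\alpha=0$ the claim is trivial. Otherwise the Brunn–Minkowski inequality gives
$$|H_s(F\cap rK)|\ge(\alpha r+s)^d|K|\ge\alpha^d|(r+s)K|.$$
Since $H_s(F\cap rK)\subset(r+s)K$, the claim follows.

In general, let $(a_i)$ be dense in $A$ and put $F_i=F\cup\bigcup_{j<i}(a_j+rK)$. For almost every $x\in A^{+(r+s)}\setminus H_s(F)$, there is a first $i$ with $\operatorname{dist}_K(x,a_i)<r+s$. For this $i$ we have $x\notin H_s(F_i)$. Apply the first case to each pair $(\{a_i\},F_i)$ and sum. ∎

Let $m=\nu\otimes\mathcal L^d$. For $\mathbf A\subset I\times\mathbb R^d$, put
$$\Gamma_r(\mathbf A)=\bigcup_{(s,x)\in\mathbf A}\big(x+(s+r)K\big).$$

**Lemma 4.3.** *Let $\mathbf X\subset I\times\mathbb R^d$ be compact, $Y\subset\mathbb R^d$ closed, and $R,Q>0$. Suppose that*
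$$m(\mathbf A)\le Q\,|\Gamma_R(\mathbf A)\cap Y|\quad\text{for every compact }\mathbf A\subset\mathbf X.$$
*Then $m(\mathbf X)\le Q'\,|\Gamma_0(\mathbf X)\cap Y^{+R}|$, where*
$$Q'^{-1/d}=\min_{s\in I}\frac{s\,Q^{-1/d}+R\,|\nu|^{-1/d}}{s+R}.$$

*Proof.* We may assume that $m(\mathbf X)>0$ and that $Y$ is compact.

*A first coupling.* Strassen's theorem [St, Theorem 11] concerns finite measures $\alpha,\beta$ of equal mass on compact metric spaces, and a closed relation $\Omega$. It gives a coupling concentrated on $\Omega$, provided that $\alpha(A)\le\beta(\Omega(A))$ for all compact $A$.

Add to $\mathbf X$ an isolated point of mass $Q|Y|-m(\mathbf X)$, related to every point of $Y$. Apply the theorem, and then discard this point. We obtain a coupling between $m|_{\mathbf X}$ and a measure $g\,dy$ with $0\le g\le Q\chi_Y$. It is concentrated on $\{x-y\in(s+R)K\}$.

*An optimal coupling.* Fix $\varepsilon>0$. Choose a smooth $c\ge0$, with Hessian between two positive multiples of the identity, such that $c\le\varepsilon$ on $K$ and $c\ge1$ outside $(1+\varepsilon)K$. For example, mollify a large multiple of the squared Euclidean distance to $(1+\varepsilon/2)K$ and add a small quadratic.

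Let $\pi$ be an optimal coupling of the same two marginals for the cost
$$\mathbf c(s,x,y)=(s+R)\,c\Big(\frac{x-y}{s+R}\Big).$$
By comparison with the first coupling, its total cost is at most $\varepsilon(\rho_2+R)m(\mathbf X)$.

Kantorovich duality [V, Theorem 5.10] gives a continuous function $\zeta$ on $\mathbf X$ with the following property. For every $(s,x,y)\in\operatorname{spt}\pi$, the minimum
$$\varphi(y):=\min_{\mathbf X}\big(\mathbf c(\cdot,\cdot,y)-\zeta\big)$$
is attained at $(s,x)$. The function $\varphi$ is semiconcave on $\mathbb R^d$, so by Alexandrov's theorem its gradient is differentiable almost everywhere. Let $Y'$ be the set of such points in the $y$-projection of $\operatorname{spt}\pi$. This set carries $g\,dy$.

On $Y'$ define $\xi=(\nabla c)^{-1}(-\nabla\varphi)$. This map is differentiable relative to $Y'$. It is therefore Lipschitz on countably many pieces covering $Y'$, and the area formula applies.

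For $(s,x,y)\in\operatorname{spt}\pi$ with $y\in Y'$, the function $\mathbf c(s,x,\cdot)-\varphi$ has a minimum at $y$. Hence $x=y+(s+R)\xi(y)$. Moreover,
$$\mathrm{Id}+(s+R)D\xi=D^2c(\xi)^{-1}\big(D^2c(\xi)-(s+R)D^2\varphi\big)$$
has nonnegative real eigenvalues, because the second factor is positive semidefinite.

*The Jacobian bound.* Let $I_y$ be the set of $s$ that occur with $y$ in $\operatorname{spt}\pi$. For compact $A\subset Y'$, the marginal conditions and the area formula give
$$\int_Ag\le m\big(\{(s,y+(s+R)\xi(y)):y\in A,\ s\in I_y\}\big)\le\int_A\int_{I_y}\det(\mathrm{Id}+(s+R)D\xi)\,d\nu\,dy.$$
So for almost every $y\in Y'$, some $s\in I_y$ makes this determinant at least $g(y)/|\nu|$. Concavity of the geometric mean of the eigenvalues, together with $g\le Q$, gives
$$\det(\mathrm{Id}+RD\xi)^{1/d}\ge\frac{s+R(g/|\nu|)^{1/d}}{s+R}\ge(g/Q')^{1/d}. \tag{4.3}$$

*Injectivity.* Let $S(y)=y+R\xi(y)$ on $Y'$, and suppose $S(y_1)=S(y_2)$. Choose $(s_i,x_i,y_i)\in\operatorname{spt}\pi$ and write $\xi_i=\xi(y_i)$. Then
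$$x_2-y_1=R\xi_1+s_2\xi_2,\qquad x_1-y_2=R\xi_2+s_1\xi_1.$$
If $\xi_1\ne\xi_2$, strict convexity of $c$ shows that exchanging $y_1$ and $y_2$ lowers the sum of the two costs. This contradicts the defining property of $\zeta$. Thus $\xi_1=\xi_2$, and so $y_1=y_2$.

*Conclusion.* Let $Y''=\{y\in Y':\xi(y)\in(1+\varepsilon)K\}$. The cost bound, (4.3) and the area formula give
$$\big(1-\varepsilon(1+\rho_2/R)\big)m(\mathbf X)\le\int_{Y''}g\le Q'|S(Y'')|.$$
Since $S(y)=x-s\xi(y)$, we have $S(Y'')\subset\Gamma_{\varepsilon\rho_2}(\mathbf X)\cap Y^{+(1+\varepsilon)R}$. Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 3

For given $\lambda\in\mathbb R$ and $0<\rho<L$, put
$$\gamma_L=\Big(1-\frac\rho L\big(1-e^{-\lambda L/d}\big)\Big)^d>0 .$$
The function $L\mapsto1-e^{-\lambda L/d}$ is concave and vanishes at $0$. Hence $\gamma_L$ is nondecreasing in $L$.

**Proposition 5.1.** *Let $(G,N,\lambda)$ be a barrier for $P_K$, and let $R>\rho$. Then $(\hat G^{+R},N^{+R},\Theta_{\rho,R}(\lambda))$ is a barrier for $\mathcal E_\rho$, where*
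$$\Theta_{\rho,R}(\lambda)=\frac{\gamma_R^{-1}-\gamma_R}{2\rho}.$$

*Proof.* Write $Y=\hat G$, which we may assume is nonempty.

*Step 1: a volume inequality.* Let $L>\rho$ and let $A\subset Y^{+L}\setminus N^{+L}$ be compact. Put
$$D=\operatorname{dist}_K(\cdot,Y),\qquad f=\max\{D,\ L-\operatorname{dist}_K(\cdot,A)\}.$$
For $0<r<L$, consider the continuous function
$$w(r)=|\{D\le r<f\}|=|Y^{+r}\cap A^{+(L-r)}|.$$
We have $N^{+r}\subset\{f\le r\}\subset\{D\le r\}$. Lemma 4.1 therefore gives
$$P_K(\{D\le r\})\le P_K(\{f\le r\})+\lambda w(r).$$
Also $\phi(\nabla D)=1$ a.e. on $\{D>0\}$, and $\phi(\nabla f)\le1$ a.e. By the coarea formula, for $0<r_1<r_2<L$,
$$w(r_2)-w(r_1)=|\{r_1<D\le r_2\}|-|\{r_1<f\le r_2\}|\le\lambda\int_{r_1}^{r_2}w .$$
Both sets here are bounded, because $G\in\mathcal B$. Thus $e^{-\lambda r}w(r)$ is nonincreasing. Letting $r_1\to0$ and $r_2\to L$ gives $|A|\le e^{\lambda L}|A^{+L}\cap Y|$.

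Now apply Lemma 4.3 with $I=\{\rho\}$ and unit mass. We obtain
$$\gamma_L|X|\le|X^{+\rho}\cap Y^{+(L-\rho)}|\quad\text{for every compact }X\subset Y^{+L}\setminus N^{+L}. \tag{5.1}$$

*Step 2: the barrier inequality.* Given $F\supset N^{+R}$, put $F'=F\cup Y^{+R}$ and
$$W=F'\setminus F,\qquad W_+=H_\rho(F')\setminus H_\rho(F),\qquad W_-=H_\rho(F^c)\setminus H_\rho(F'^c).$$

Up to a null set, $W_+\subset Y^{+(R+\rho)}\setminus N^{+(R+\rho)}$. For compact $X\subset W_+$, (4.1) gives $X^{+\rho}\cap Y^{+R}\subset W$ a.e. So (5.1) yields
$$|W|\ge\gamma_{R+\rho}|W_+|\ge\gamma_R|W_+|.$$

For compact $X\subset W\cap\hat W$, every point of $Y^{+(R-\rho)}$ at $K$-distance less than $\rho$ from $X$ lies in $W_-$. So (5.1) yields $|W_-|\ge\gamma_R|W|$. Inserting both bounds in (4.2) proves the proposition. ∎

Now take $R=(d+1)\rho$ and $\theta=1/(d+1)$. We check that $\Theta_{\rho,R}(\lambda)\le\lambda$.

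If $\lambda\le0$, the arithmetic–geometric mean inequality gives $\gamma_R\ge e^{-\lambda\rho}$. Hence $\Theta_{\rho,R}(\lambda)\le\sinh(\lambda\rho)/\rho\le\lambda$.

If $\lambda>0$, put $q=1-e^{-\lambda R/d}\in(0,1)$. The required inequality is
$$(1-\theta q)^{-d}-(1-\theta q)^d\le-2d\theta\log(1-q).$$
Both sides vanish at $q=0$. By Bernoulli's inequality, $(1-\theta q)^{d+1}\ge1-q$. So the derivative of the left side is at most $2d\theta/(1-q)$, which is the derivative of the right side.

Consequently $(\hat G^{+R},N^{+R},\lambda)$ is a barrier for $\mathcal E_\rho$ whenever $(G,N,\lambda)$ is one for $P_K$. Condition (3.1) for $u^\rho$ and the dilated barrier is exactly condition (3.1) for
$$v(x,t)=\min_{x+RK}u^\rho(\cdot,t)$$
and the original barrier. So $v$ is a supersolution for $P_K$.

Let $a$ be the right side in Theorem 3. Then $u_0\le v(\cdot,0)+a$, and Theorem 1 gives $u^{\rm loc}\le v+a\le u^\rho+a$. Both perimeters satisfy $J^c=J$, so replacing $u_0$ by $-u_0$ gives the opposite bound. ∎

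## 6. Dilation improves barriers for $M_\nu$

Put $\lambda_1=|\nu|(8\rho_2/\rho_1)^d$ and $c_0=|\nu|^{-1/d}/(4\rho_2)$.

**Proposition 6.1.** *Let $J=M_\nu$, $0<R\le\rho_2$ and $\lambda\ge\lambda_1$. Set $\lambda'=(\lambda^{-1/d}+c_0R)^{-d}$.*

*(i) If $(G,N,\lambda)$ is a barrier, then so is $(\hat G^{+R},N^{+R},\lambda')$.*

*(ii) If $(G,N,\ell)$ is a barrier with $\ell<-\lambda'$, then so is $(\hat G^{+R},N^{+R},-\lambda)$.*

*Proof.* Replacing $G$ by $G\cup N$ changes neither $Y:=\hat G$ nor (2.3). So assume $N\subset G$. Note that $J$ is finite on $\mathcal B$.

*(i)* We first show that
$$\int_I|H_s(G)\setminus H_s(F)|\,d\nu\le\lambda|G\setminus F|\quad\text{whenever }N\subset F\subset G\text{ a.e.} \tag{6.1}$$
Let $A=H_{\rho_1}(G^c)^c$ and $F'=F\cup A^{+\rho_1}$. Then $F'\subset G$ a.e. For $s\ge\rho_1$, every set $x+sK$ contained a.e. in $G$ lies in $A^{+\rho_1}$. Thus $H_s(F'^c)=H_s(G^c)$, and (4.2) and (2.3) give (6.1) for $F'$. By Lemma 4.2,
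$$\int_I|H_s(F')\setminus H_s(F)|\,d\nu\le|\nu|(1+\rho_2/\rho_1)^d|F'\setminus F|\le\lambda|F'\setminus F|.$$
Adding the two inequalities proves (6.1).

Now let $F\supset N^{+R}$. Take compact sets
$$\mathbf A\subset\mathbf X\subset\{(s,x):s\in I,\ x\in H_s(Y^{+R})\setminus H_s(F)\}.$$
By (4.1), the sets $\Gamma_0(\mathbf X)\cap F$ and $\Gamma_R(\mathbf X)\cap N$ are null.

Let $\mathbf A_s\subset Y^{+(s+R)}$ be the section of $\mathbf A$ at $s$. Apply Lemma 4.2 with $Y$, $(\mathbf A_s^{+R})^c$, $s$, $R$ in the roles of $A$, $F$, $r$, $s$. This gives
$$(1+R/s)^{-d}|\mathbf A_s|\le|Y^{+s}\cap\mathbf A_s^{+R}|\le\big|H_s(G)\setminus H_s(G\setminus\Gamma_R(\mathbf A))\big|.$$
Integrating in $s$ and using (6.1), we get
$$m(\mathbf A)\le Q\,|\Gamma_R(\mathbf A)\cap Y|,\qquad Q=(1+R/\rho_1)^d\lambda.$$
Lemma 4.3 therefore gives $m(\mathbf X)\le Q'|Y^{+R}\setminus F|$. Here
$$Q'^{-1/d}\ge(1+R/\rho_1)^{-2}\lambda^{-1/d}+2c_0R\ge\lambda^{-1/d}+c_0R,$$
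because $2\lambda^{-1/d}/\rho_1\le c_0$. So $Q'\le\lambda'$. Take the supremum over $\mathbf X$ and drop the negative term in (4.2). This proves (i).

*(ii)* By Lemma 2.1, choose $F$ minimizing
$$J(F)-\lambda|Y^{+R}\setminus F|\quad\text{among }N^{+R}\subset F\subset Y^{+R}.$$
Let $O$ be the closure of $(Y^{+R})^c$. Since $J^c=J$, minimality and (2.4) show that $(F^c,O,\lambda)$ is a barrier. By (i), so is $(V,O^{+R},\lambda')$, where $V=(\widehat{F^c})^{+R}$.

By (4.1), the sets $N\cap V$ and $G\cap O^{+R}$ are null. We may therefore test the barrier $G$ with $G\setminus V$, and the barrier $V$ with $G^c$. This gives
$$J(G)\le J(G\setminus V)+\ell|G\cap V|,\qquad J(G\setminus V)\le J(G)+\lambda'|G\cap V|.$$
As $\ell+\lambda'<0$, we get $|G\cap V|=0$. Hence $\operatorname{dist}_K(Y,\widehat{F^c})\ge R$, and so $F=Y^{+R}$ a.e. The minimality of $Y^{+R}$ is exactly (2.4) with constant $-\lambda$. ∎

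## 7. Proof of Theorem 2

We repeat the argument of Section 3, now using the improvement under dilation. Put $\mathcal L_1=\log(2+T/h)$ and $\mathcal L_2=1$.

**Proposition 7.1.** *Suppose $J=J^c$, and let $u$ be the solution with datum $u_0$. Let $R,\Lambda>0$, $\eta\ge0$ and $k\in\{1,2\}$. Assume that $(RK,\emptyset,\Lambda/2)$ is a barrier. Assume also that $v(x,t)=\min_{x+RK}u(\cdot,t)$ is a $\Theta$-supersolution, where*
$$\Theta(\ell)\le\ell-\frac\Lambda8\Big|\frac\ell\Lambda\Big|^{1+1/k}+\eta\qquad\text{for }|\ell|\le\Lambda. \tag{7.1}$$
*Then, with $C$ depending only on $K$ and $\|\cdot\|$,*
$$u_h\le u+\mu\big(C(R+h\Lambda\mathcal L_k)+\eta T\big)\quad\text{on }\mathbb R^d\times[0,T].$$

*Proof.* Let $Z(t)=\{u(\cdot,t)\le s\}$, so that $\{v(\cdot,t)\le s\}=Z(t)^{+R}$. Put $\delta_n(t)=\operatorname{dist}(\hat E_n,Z(t)^{+R})$. We measure time in units of $h$ and length in units of $h\Lambda$, so that $h=\Lambda=1$. Applying (3.2) and Lemma 2.3 to translates of $RK$ gives
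$$\delta_n(t)\ge\delta_n(t')-\tfrac12(t-t')\quad(t'\le t),\qquad\delta_n(t)\ge\delta_{n-1}(t)-\tfrac12. \tag{7.2}$$

*The comparison function.* Put
$$j_0=300,\qquad L(t)=\sqrt{t+16j_0^2},\qquad\sigma=t-n,\qquad j=L(t)-|\sigma|,\qquad p=(j_0/j)^k.$$
We work in the compact region
$$\mathcal R=\{(n,t):n\ge0,\ 0\le t\le T,\ j\ge j_0\}.$$
Let $g(a)=-j_0\log a$ if $k=1$, and $g(a)=j_0^2/a$ if $k=2$. In both cases $g'(a)=-(j_0/a)^k$. Set
$$\Phi(L,\sigma)=g(L-\sigma)+g(L+\sigma).$$
Direct differentiation shows that, when $j\ge j_0$,
$$|\Phi_\sigma|\le p\le1,\qquad0\le\Phi_{\sigma\sigma}\le4p/j,\qquad|\Phi_LL'|\le p/j, \tag{7.3}$$
$$(\operatorname{sign}\sigma)\,\Phi_\sigma\ge\tfrac23p\qquad\text{if }|\sigma|\ge L/2. \tag{7.4}$$
Define
$$\beta_n(t)=a_0-\Phi(L(t),t-n)-60j_0^2\int_0^tL^{-k-1}-\eta t,$$
with $a_0$ chosen so that $\min_{\mathcal R}\beta=1$. For $k=2$, both $\Phi$ and the integral are bounded on $\mathcal R$ independently of $T$. For $k=1$, both are $O(\log(2+T))$. Hence
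$$\max_{\mathcal R}\beta\le C\mathcal L_k+\eta T.$$

We claim that $\delta>\beta$ on $\mathcal R$ whenever $\delta_0(0)>\max_{\mathcal R}\beta+4j_0+1$. Otherwise, take the first failing pair $(n,t)\in\mathcal R$, as in Section 3.

*Case 1: $n=0$ or $t=0$.* Then $|\sigma|\le4j_0+1$, and (7.2) gives $\delta_n(t)>\beta_n(t)$.

*Case 2: $j<j_0+2$.* Move linearly to $(n-1,t)$ if $\sigma<0$, and to $(n,t-1)$ if $\sigma>0$. Along this segment $j_0\le j\le j_0+3$, so $|\sigma|\ge L/2$ and $p>0.98$. The endpoint is an earlier pair of $\mathcal R$. By (7.3) and (7.4), $\beta$ increases along the segment by at least $0.98(\frac23-\frac1{300})>\frac12$. So (7.2) gives $\delta_n(t)>\beta_n(t)$.

*Case 3: $n\ge1$, $t>0$ and $j\ge j_0+2$.* The neighboring pairs needed in Lemma 3.2 lie in $\mathcal R$. By (7.3), the difference
$$\ell=\beta_n(t)-\beta_{n-1}(t)=\Phi(L,\sigma+1)-\Phi(L,\sigma)$$
satisfies $|\ell|\le1$ and $|\ell-\Phi_\sigma|\le5p/j$. Hence (7.1) gives
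$$\beta_n'(t)+\Theta(\ell)\le\frac{6p}j-\frac18|\ell|^{1+1/k}-60j_0^2L^{-k-1}.$$
If $|\sigma|\ge L/2$, then $|\ell|\ge p/2$, and so
$$\frac18|\ell|^{1+1/k}\ge\frac{j_0}{32}\,\frac pj>\frac{6p}j.$$
If $|\sigma|<L/2$, then $j>L/2$, and so $6p/j\le48j_0^2L^{-k-1}$. In both situations (3.3) holds, and Lemma 3.2 gives $\delta_n(t)>\beta_n(t)$.

This proves the claim. The region $\mathcal R$ contains every pair $(\lfloor t\rfloor,t)$ with $0\le t\le T$. Returning to the original units, we obtain (3.5) for $u$, with
$$\Delta=C(R+h\Lambda\mathcal L_k)+\eta T.$$
The conclusion follows as in (3.6). ∎

To prove Theorem 2 it suffices to bound $u_h-u$ from above. Replacing $u_0$ by $-u_0$ then gives the other bound.

**Proof of Theorem 2(a).** Let $R=\rho_2h^{1/(d+1)}$ and
$$\Lambda=R^{-d}\max\{c_0^{-d},\ 2|\nu|(2\rho_2)^d\}.$$
By Lemma 4.2 and (4.2), $(RK,\emptyset,\Lambda/2)$ is a barrier. For $\lambda_1\le\lambda\le2\Lambda$ and $x=\lambda/\Lambda$, the constant in Proposition 6.1 satisfies
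$$\lambda'\le\frac\lambda{(1+x^{1/d})^d}\le\frac\lambda{1+\sqrt x}<\lambda\Big(1-\frac{\sqrt x}3\Big). \tag{7.5}$$

Let $(G,N,\ell)$ be a barrier. We choose $\Theta(\ell)$ so that $(\hat G^{+R},N^{+R},\Theta(\ell))$ is a barrier.

- If $\lambda_1\le\ell\le\Lambda$, Proposition 6.1(i) and (7.5) allow $\Theta(\ell)=\ell-\frac13|\ell|^{3/2}\Lambda^{-1/2}$.
- If $-\Lambda\le\ell\le-\lambda_1$, put $\lambda=|\ell|(1+\frac13\sqrt{|\ell|/\Lambda})$. Then (7.5) gives $\lambda'<|\ell|$. So Proposition 6.1(ii) allows the same formula for $\Theta(\ell)$.
- For all other $\ell$, Lemma 4.1 allows $\Theta(\ell)=\ell$.

Thus $\min_{x+RK}u$ is a $\Theta$-supersolution. Condition (7.1) holds with $k=2$ and
$$\eta=\lambda_1^{3/2}\Lambda^{-1/2}\le CR^{d/2}\le CR.$$
Since also $h\Lambda\le CR$, Proposition 7.1 gives the result. ∎

**Proof of Theorem 2(b).** Let $R=\sqrt{h\mathcal L_1}$ and $\Lambda=2d/R$. The Wulff inequality $P_K(F)\ge d|K|^{1/d}|F|^{1-1/d}$ gives $P_K(F)\ge\frac dR|F|$ for $F\subset RK$, with equality for $F=RK$. By (2.4), $(RK,\emptyset,\Lambda/2)$ is a barrier.

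By Proposition 5.1, for $\rho<R$ the function $\min_{x+RK}u^\rho$ is a $\Theta_{\rho,R}$-supersolution for $P_K$. As $\rho\to0$, Theorem 3 gives $u^\rho\to u$ uniformly, and
$$\Theta_{\rho,R}(\ell)\to\Theta(\ell):=\frac\Lambda2\big(1-e^{-2\ell/\Lambda}\big).$$
Condition (3.1) passes to this limit by uniform continuity. So $\min_{x+RK}u$ is a $\Theta$-supersolution.

For $|\ell|\le\Lambda$, Taylor's formula gives $\Theta(\ell)\le\ell-e^{-2}\ell^2/\Lambda$. Since $e^{-2}>1/8$, condition (7.1) holds with $k=1$ and $\eta=0$. Finally $h\Lambda\mathcal L_1=2dR$, and Proposition 7.1 gives the result. ∎

## 8. Optimality

**Proposition 8.1.** *Let $K$ be the unit ball of $\|\cdot\|$, and let $u_0=(1-\|x\|)^+$. There is $c>0$ such that, for all small $h$ and $\rho$:*

*(a) $|u_h(0,h)-u(0,h)|\ge c\,h^{1/(d+1)}$ for $J=M_\nu$;*

*(b) $|u_h(0,h)-u(0,h)|\ge c\sqrt h$ for $J=P_K$;*

*(c) $\sup|u^\rho-u^{\rm loc}|\ge c\rho$.*

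*Proof.* Among bounded sets of given positive volume, the ball $\xi K$ minimizes $J$, by the Brunn–Minkowski or Wulff inequality. Among the same sets it is the unique maximizer of $\int_F(r-\|x\|)\,dx$. So every step from $rK$ is a ball $\xi K$, and $\xi\ge r-\omega(h)$ by (2.6).

If $\xi>0$, differentiating the energy in $\xi$ gives $r-\xi=h\kappa(\xi)$. For $M_\nu$ and $P_K$ respectively,
$$\kappa(\xi)=\int_I\Big[(1+s/\xi)^{d-1}-(1-s/\xi)_+^{d-1}\Big]d\nu,\qquad\kappa(\xi)=\frac{d-1}\xi .$$
This is the implicit Euler scheme for a locally Lipschitz equation. Hence the radii converge to the solution of $\dot r=-\kappa(r)$, as long as that solution is positive. For $r(0)<1$, (2.7) then gives $u(x,t)\ge1-r(0)$ when $\|x\|\le r(t)$, with equality when $\|x\|=r(t)$.

(a) Since $\kappa(r)\le Cr^{1-d}$ on $(0,1]$, we get $u(0,h)\ge1-Ch^{1/d}$. On the other hand, $J(\xi K)\ge|\nu|\rho_1^d|K|$ for every $\xi>0$, while
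$$\int(r-\|x\|)^+dx=\frac{|K|\,r^{d+1}}{d+1}.$$
So for a small constant $c'>0$, the ball of radius $c'h^{1/(d+1)}$ disappears in one step. Hence $u_h(0,h)\le1-c'h^{1/(d+1)}$.

(b) Here $u=1-\sqrt{\|x\|^2+2(d-1)t}$ wherever this expression is positive. A nonempty step from $rK$ requires $r=\xi+(d-1)h/\xi\ge2\sqrt{(d-1)h}$. Hence $u_h(0,h)\le1-2\sqrt{(d-1)h}$, whereas $u(0,h)=1-\sqrt{2(d-1)h}$.

(c) For $\mathcal E_\rho$ the speed has the form $\rho^{-1}\kappa_1(r/\rho)$, and $\kappa_1(r)\not\equiv(d-1)/r$. So some positive solution of $\dot r=-\kappa_1(r)$ satisfies, at some time $t_*$,
$$c:=\Big|\sqrt{r(t_*)^2+2(d-1)t_*}-r(0)\Big|>0 .$$
For small $\rho$, at $\|x\|=\rho\,r(t_*)$ and $t=\rho^2t_*$, we have $|u^\rho-u^{\rm loc}|=c\rho$. ∎

Whether the logarithm in Theorem 2(b) can be removed is left open.
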